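\documentclass[conference,twocolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\defn}{\triangleq}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sec}{\mathbf{S}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{coding}{Classical coding theorems}

\begin{document}
\title{Wiretap channel capacity under four secrecy criteria:
A short proof by retransmission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the four capacity theorems of Graves
and Wong for the general discrete memoryless wiretap channel (DM-WTC)
with non-vanishing error and secrecy tolerances. All four converses
follow from one finite-blocklength inequality. To prove it, we
condition on the message being both correctly decoded and secret, send
the conditioned input through the channel a second time, and apply the
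classical weak converse to the second transmission. The two
transmissions are compared by the same telescoping identity that
proves the weak converse. No source partitioning, concentration
inequality, expurgation, or penalized capacity formula is needed. The
proof also gives an explicit $O(\sqrt n)$ second-order bound.
\end{abstract}

\section{Introduction}
A DM-WTC is a transition law $P_{Y,Z|X}$ on finite alphabets, where
$X$ is the input, $Y$ is seen by the intended receiver, and $Z$ is
seen by an eavesdropper. A code of length $n$ and rate
$R=\frac1n\ln|\mc M|$ maps a uniform message $M\in\mc M$ to an input
$X^n$, possibly at random, and has a decoder
$\varphi^n:\mc Y^n\to\mc M$. We measure information in nats.
Reliability means that
\begin{equation}\label{eq:pe}
\Pr\{\varphi^n(Y^n)\ne M\}\le\epsilon_n .
\end{equation}
Secrecy is expressed through the random variables
\[
i_n\defn\ln\frac{P_{M,Z^n}(M,Z^n)}{P_M(M)P_{Z^n}(Z^n)},
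\qquad
v_n\defn\left[1-e^{-i_n}\right]^+,
\]
where $[c]^+=\max\{c,0\}$. The mean of $i_n$ is the leakage
$I(M;Z^n)$, and the mean of $v_n$ is the variation distance between
$P_{M,Z^n}$ and $P_MP_{Z^n}$. The four criteria of~\cite{GW} are
\begin{align*}
\Sec_1(\delta_n)&:\ \Pr\{v_n>\delta_n\}\to0, &
\Sec_2(\delta_n)&:\ \E[v_n]\le\delta_n,\\
\Sec_3(l_n)&:\ \Pr\{i_n>l_n\}\to0, &
\Sec_4(l_n)&:\ \E[i_n]\le l_n,
\end{align*}
with $\delta_n\in(0,1]$ and $l_n>0$. All limits are taken as
$n\to\infty$.

For vanishing error, the tradeoff between rate and leakage was found
by Wyner~\cite{Wyner} for degraded channels and by Csisz\'ar and
K\"orner~\cite{CK78} in general. Other secrecy criteria are compared
in~\cite{BL}, and degraded channels with non-vanishing error are
treated in~\cite{TB,HTW}. Graves and Wong~\cite{GW} gave the
capacities of the general DM-WTC under $\Sec_1$--$\Sec_4$ with
non-vanishing tolerances. Their converses rest on a strong Fano's
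inequality and an information stabilization theorem, which come from a
separate theory of equal-image-size
partitions~\cite{GW15,GW16}; see also~\cite{GW18}.

The simplest earlier proof known to us, and the closest to ours, is
that of Tyagi and Watanabe~\cite{TW}, who treat $\Sec_2$. They
expurgate messages and then, building on~\cite{GE}, condition on
correct decoding and on a bounded likelihood ratio at the
eavesdropper. The conditioned channel is no longer memoryless. They
therefore add a divergence penalty to the capacity formula, prove a
subadditivity theorem for the penalized formula, and remove the
penalty by a variational formula. More recently, exponential strong
converses at the private capacity of quantum channels have been
obtained by polynomial approximation~\cite{BT} and by an integral
representation of a R\'enyi private information~\cite{CHT}.

In this paper we keep the conditioning idea of~\cite{TW} and dispense
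with its other steps. The conditioned input is simply
\emph{retransmitted} over the true channel. Replacing the old output
letters by the new ones, one at a time, shows that the mutual
informations hardly change (Lemma~\ref{lem:swap}). The new outputs
come from a memoryless channel, so the weak converse of~\cite{CK78}
applies to them unmodified. This one argument covers all four criteria
and every leakage rate.

The general plan of reducing a strong converse to a weak one appears
in~\cite{KK,BT}, and tilted states are compared with true channel
outputs in~\cite{CHT}. Lemma~\ref{lem:swap} is a relative of the
entropy continuity bounds of Polyanskiy and Wu~\cite{PW}. Up to a
logarithmic factor, it could also be deduced from Marton's coupling
inequality~\cite{Marton} and Fano's inequality. Our proof uses none of
these results.

\section{Main results}\label{sec:main}
As in~\cite{GW}, a triple $(R,\epsilon,\eta)$ is
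\emph{$\Sec_k$-achievable} if some sequence of codes with rates
$R_n\to R$ satisfies~\eqref{eq:pe} and $\Sec_k(\eta_n)$, where
$\epsilon_n\to\epsilon$, and where $\eta_n\to\eta$ for $k=1,2$ and
$\eta_n/n\to\eta$ for $k=3,4$. The largest such $R$ is the
\emph{$\epsilon$-secrecy capacity}. For $r\ge0$ let
\begin{align}
C(r)\defn\max_{P_{W,U,X}}\min\big\{&I(U;Y|W)-I(U;Z|W)+r,\notag\\
&I(U,W;Y)\big\},\label{eq:C}
\end{align}
where $(W,U)-X-(Y,Z)$ is a Markov chain. The maximum may be taken over
all finite alphabets, since by the standard cardinality
bounds~\cite{CK78} it is attained with $|\mc W|\le|\mc X|+3$ and
$|\mc U|\le(|\mc X|+1)(|\mc X|+3)$. It is clear from~\eqref{eq:C} that
$C$ is nondecreasing and $1$-Lipschitz, and that
\begin{align*}
C(0)&=\max_{P_{U,X}}\,[I(U;Y)-I(U;Z)],\\
C(r)&\le C(\infty)\defn\max_{P_X}I(X;Y).
\end{align*}
The theorems of~\cite{GW} are as follows. They hold for all
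$\epsilon\in[0,1)$, $\delta\in[0,1]$, and $r_l\in[0,\infty)$.

\begin{theorem}\label{thm:1}
Under $\Sec_1(\delta)$, the $\epsilon$-secrecy capacity equals $C(0)$
if $\delta<1$, and $C(\infty)$ if $\delta=1$.
\end{theorem}
\begin{theorem}\label{thm:2}
Under $\Sec_2(\delta)$, the $\epsilon$-secrecy capacity equals $C(0)$
if $\epsilon+\delta<1$, and $C(\infty)$ if $\epsilon+\delta\ge1$.
\end{theorem}
\begin{theorem}\label{thm:3}
Under $\Sec_3(nr_l)$, the $\epsilon$-secrecy capacity equals $C(r_l)$.
\end{theorem}
\begin{theorem}\label{thm:4}
Under $\Sec_4(nr_l)$, the $\epsilon$-secrecy capacity equals
$C\big(r_l/(1-\epsilon)\big)$.
\end{theorem}

One fact explains all four formulas: at rates above $C(r)$, correct
decoding and $i_n\le nr$ almost never occur together. Thus $i_n$
exceeds $nr$ with probability at least $1-\epsilon-o(1)$. The tail
criteria detect this whatever the value of $\epsilon$. The criteria on
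expected values detect it only with weight $1-\epsilon$, which causes
the phase changes observed in~\cite{GW}.

\section{Proofs of Theorems}\label{sec:proofs}
Write $L_n\defn i_n/n$ and
$\kappa\defn4\big(\sqrt{|\mc Y|}+\sqrt{|\mc Z|}\big)$. The converses
come from the following inequality, which is proved from first
principles in the appendix.

\begin{lemma}\label{lem:main}
Consider any code of length $n$ and rate $R$, and any $r\ge0$. If the
event
\[
\mc E\defn\{\varphi^n(Y^n)=M,\ L_n\le r\}
\]
has probability $e^{-nd}>0$, then
\[
R\le C(r)+2d+\kappa\sqrt d .
\]
\end{lemma}

Take a sequence of codes with $R_n\to R$ and
$\epsilon_n\to\epsilon<1$. If $s\ge0$ and $C(s)<R$, then
Lemma~\ref{lem:main} with $r=s$ keeps $d$ away from zero for large
$n$, so $\Pr(\mc E)\to0$. Since
$\Pr\{L_n\le s\}\le\Pr(\mc E)+\epsilon_n$, we have
\begin{equation}\label{eq:tail}
C(s)<R\ \Longrightarrow\ \limsup\Pr\{L_n\le s\}\le\epsilon .
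\end{equation}
As $C$ is continuous, to prove $R\le C(r)$ it suffices to check that
\begin{equation}\label{eq:test}
\limsup\Pr\{L_n>s\}<1-\epsilon\quad\text{for every }s>r .
\end{equation}
We always have $L_n\le R_n$, so~\eqref{eq:test} holds with $r=R$.
Hence, under any criterion,
\begin{equation}\label{eq:cinf}
R\le C(\infty).
\end{equation}
We also note that $[-i_n]^+\le e^{-i_n}$ and $\E[e^{-i_n}]\le1$, so
that $L_n^+\defn[L_n]^+$ satisfies
\begin{equation}\label{eq:plus}
\E[L_n^+]\le\tfrac1n\big(I(M;Z^n)+1\big).
\end{equation}

The direct parts start from the same textbook results as those
of~\cite{GW}. None of them is used in a converse.

\begin{coding}
For each of the following, there is a sequence of codes with vanishing
error probability such that
\begin{enumerate}
\item[(a)] $R_n\to C(\infty)$ (Shannon's theorem);
\item[(b)] $R_n\to C(0)$ and $I(M;Z^n)\to0$
\cite[Theorem~17.11]{CK};
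\item[(c)] $R_n\to C(r)$ and $\limsup\frac1nI(M;Z^n)\le r$, for any
given $r\ge0$ \cite{CK78}, \cite[Theorem~17.13]{CK}.
\end{enumerate}
\end{coding}

A code that meets a tolerance also meets every larger one, and we use
this without comment. Reliability is traded for secrecy by the device
used in~\cite{GW}, which is reproved in the appendix.

\begin{lemma}\label{lem:mix}
For $\gamma\in[0,1)$, any code can be modified, at the same rate, so
that its error probability grows by at most $\gamma$, while $\E[v_n]$
and $\E[i_n]$ shrink to at most $1-\gamma$ times their former values.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:1}}
\textbf{(Direct)} The codes in (b) have $\E[v_n]\to0$ by Pinsker's
inequality. By Markov's inequality they satisfy $\Sec_1(\delta_n)$ for
some $\delta_n\to0$. If $\delta=1$, use the codes in (a), since
$\Sec_1(1)$ always holds.

\textbf{(Converse)} Let $\delta<1$ and $s>0$. For large $n$, the event
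$L_n>s$ implies $v_n>1-e^{-ns}>\delta_n$, so its probability vanishes.
Thus~\eqref{eq:test} holds with $r=0$. For $\delta=1$
use~\eqref{eq:cinf}.

\subsection{Proof of Theorem~\ref{thm:2}}
\textbf{(Direct)} The codes in (b) achieve $C(0)$. If
$\epsilon+\delta\ge1$, apply Lemma~\ref{lem:mix} with
$\gamma=\epsilon$ to the codes in (a). The error probability is then
at most $\epsilon+o(1)$, and $\E[v_n]\le1-\epsilon\le\delta$.

\textbf{(Converse)} For $s>0$, Markov's inequality applied to $v_n$
gives
\begin{equation}\label{eq:tv}
(1-e^{-ns})\Pr\{L_n>s\}\le\E[v_n]\le\delta_n .
\end{equation}
If $\delta<1-\epsilon$, this is~\eqref{eq:test} with $r=0$. Otherwise
use~\eqref{eq:cinf}.

\subsection{Proof of Theorem~\ref{thm:3}}
\textbf{(Direct)} Statement (c) controls only the mean of $L_n$, but
\eqref{eq:tail} turns this into control of its upper tail. Let $r$ be
the least number in $[0,r_l]$ with $C(r)=C(r_l)$, and take the codes
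in (c) for this $r$. For $0\le s<r$ we have $C(s)<C(r)$, so
\eqref{eq:tail} with $\epsilon=0$ gives $\Pr\{L_n^+\le s\}\to0$. Hence
the bounded variable $[r-L_n^+]^+$ tends to zero in mean (it is
identically zero if $r=0$). Together with~\eqref{eq:plus}, this shows
that the nonnegative quantity
\[
\E\big[[L_n^+-r]^+\big]=\E[L_n^+]-r+\E\big[[r-L_n^+]^+\big]
\]
tends to zero. By Markov's inequality there are positive
$\tau_n\to0$ with $\Pr\{L_n>r_l+\tau_n\}\to0$, as required.

\textbf{(Converse)} If $s>r_l$, then $ns>l_n$ for large $n$, and so
$\Pr\{L_n>s\}\to0$. Thus~\eqref{eq:test} holds with $r=r_l$.

\subsection{Proof of Theorem~\ref{thm:4}}
\textbf{(Direct)} Put $r=r_l/(1-\epsilon)$ and apply
Lemma~\ref{lem:mix} with $\gamma=\epsilon$ to the codes in (c).

\textbf{(Converse)} For $s>r_l/(1-\epsilon)$, Markov's inequality
and~\eqref{eq:plus} give
\[
\limsup\Pr\{L_n>s\}\le r_l/s<1-\epsilon .
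\]
Thus~\eqref{eq:test} holds with $r=r_l/(1-\epsilon)$.

\medskip
The unnormalized (``strong'') versions of $\Sec_3$ and $\Sec_4$
mentioned in~\cite{GW}, in which $l_n$ has a finite limit, are also
covered, and their capacity is $C(0)$. The converses are the case
$r_l=0$. The codes in (b) give the direct parts, because
$\Sec_1(\delta_n)$ coincides with $\Sec_3(-\ln(1-\delta_n))$ for
$\delta_n<1$.

\section{Conclusions}
The four converses of~\cite{GW} need only two additions to the
classical weak converse: a conditioning and a retransmission. The
resulting bound is explicit at every blocklength. For example, let a
code have error probability at most $\epsilon$ and variation distance
at most $\delta<1-\epsilon$, and put
$t=\ln\frac{2}{1-\epsilon-\delta}$. By~\eqref{eq:tv},
$\Pr\{i_n>t\}\le\delta+e^{-t}$. So $\Pr(\mc E)\ge e^{-t}$ when
$r=t/n$, and Lemma~\ref{lem:main} gives
\[
\ln|\mc M|\le nC(0)+\kappa\sqrt{nt}+3t
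\]
for every DM-WTC, degraded or not. We have not tried to optimize
$\kappa$.

\appendix
\subsection{Proof of Lemma~\ref{lem:main}}
All random variables below take finitely many values. For arbitrary
$M$, $A^n$, and $B^n$, put $T_j\defn(A^{j-1},B_{j+1}^n)$. Then
\begin{multline}\label{eq:tel}
I(M;A^n)-I(M;B^n)\\
=\sum_{j=1}^n\big[I(M;A_j|T_j)-I(M;B_j|T_j)\big],
\end{multline}
because the $j$th term equals
$I(M;A^j,B_{j+1}^n)-I(M;A^{j-1},B_j^n)$ and the sum telescopes. We
draw two lemmas from this well-known identity~\cite{CK78,CK}. The
first is the classical weak converse of~\cite{CK78}, included for
completeness.

\begin{lemma}\label{lem:weak}
Let $(M,X^n)$ have any law, and let $(Y^n,Z^n)$ result from sending
$X^n$ over the DM-WTC. Then, for $r\ge0$,
\[
\min\{I(M;Y^n)-I(M;Z^n)+nr,\ I(M;Y^n)\}\le nC(r).
\]
\end{lemma}
\begin{IEEEproof}
Take $A^n=Y^n$ and $B^n=Z^n$. Let $J$ be an independent uniform index
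in $\{1,\dots,n\}$, and set $W=(J,T_J)$ and $U=M$. Given $(W,U,X_J)$,
the pair $(Y_J,Z_J)$ has law $P_{Y,Z|X}(\cdot|X_J)$.
By~\eqref{eq:tel},
\[
I(M;Y^n)-I(M;Z^n)=n[I(U;Y_J|W)-I(U;Z_J|W)].
\]
Also $I(M;Y^n)\le\sum_jI(M,T_j;Y_j)\le nI(U,W;Y_J)$ by the chain rule.
Now use~\eqref{eq:C}.
\end{IEEEproof}

The second compares an arbitrary sequence with a fresh channel output.

\begin{lemma}\label{lem:swap}
Let $(M,X^n,A^n)$ have any law, with $A^n\in\mc A^n$. Given these
variables, let $B^n$ have law $\prod_jV(\cdot|X_j)$, where $V$ is a
channel from $\mc X$ to $\mc A$. If
$D(P_{M,X^n,A^n}\|P_{M,X^n,B^n})\le nd$, then
\[
|I(M;A^n)-I(M;B^n)|\le4n\sqrt{|\mc A|\,d}.
\]
\end{lemma}
\begin{IEEEproof}
The function $-u^2\ln u^2$ is $2$-Lipschitz on $[0,1]$, since its
derivative $-4u\ln u-2u$ lies in $[-2,4/e]$. For laws $p,q$ on
$\mc A$, it follows that
\[
|H(p)-H(q)|\le2\sum\big|\sqrt p-\sqrt q\big|
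\le2\sqrt{|\mc A|\,D(p\|q)} .
\]
The last step uses the Cauchy--Schwarz inequality and
$\sum(\sqrt p-\sqrt q)^2=2-2\sum\sqrt{pq}\le D(p\|q)$, which follows
from $\ln x\le x-1$ at $x=\sqrt{q/p}$. Averaging over any conditioning
variable $T$, and using the concavity of the square root, we get
\begin{equation}\label{eq:cont}
|H(A_j|T)-H(B_j|T)|\le2\sqrt{|\mc A|\,D(P_{T,A_j}\|P_{T,B_j})}.
\end{equation}

Write $S=(M,X^n)$ and $d_j\defn D(P_{S,T_j,A_j}\|P_{S,T_j,B_j})$.
Given $S$, the variables $A^n,B_1,\dots,B_n$ are independent. Hence,
given $(S,T_j)$, the letter $A_j$ has law $P_{A_j|S,A^{j-1}}$ and the
letter $B_j$ has law $V(\cdot|X_j)$. So $d_j$ is exactly the $j$th
term in the chain rule for $D(P_{S,A^n}\|P_{S,B^n})$, and
$\sum_jd_j\le nd$.

Apply~\eqref{eq:cont} with $T=T_j$ and with $T=(M,T_j)$. In both cases
the divergence is at most $d_j$, by data processing. The $j$th term
of~\eqref{eq:tel} is therefore at most $4\sqrt{|\mc A|\,d_j}$ in
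absolute value. Finally, $\sum_j\sqrt{d_j}\le n\sqrt d$.
\end{IEEEproof}

We now prove Lemma~\ref{lem:main}.

\emph{Condition.} Let $P$ be the law of $(M,X^n,Y^n,Z^n)$, and let
$(\tilde M,\tilde X^n,\tilde Y^n,\tilde Z^n)$ have law
$Q=P(\,\cdot\,|\mc E)$. Then $Q\le e^{nd}P$ pointwise, and likewise
for every marginal. In particular $Q_M\le e^{-n(R-d)}$. Since
$\tilde M=\varphi^n(\tilde Y^n)$,
\begin{equation}\label{eq:bob}
I(\tilde M;\tilde Y^n)=H(\tilde M)\ge n(R-d).
\end{equation}
On the support of $Q$ we have $i_n\le nr$, so
$Q_{M,Z^n}\le e^{n(r+d)}P_MP_{Z^n}$. Hence
\begin{equation}\label{eq:eve}
I(\tilde M;\tilde Z^n)\le D(Q_{M,Z^n}\|P_MP_{Z^n})\le n(r+d).
\end{equation}

\emph{Retransmit.} Send $\tilde X^n$ over an independent copy of the
DM-WTC, and call the outputs $(\bar Y^n,\bar Z^n)$. The law of
$(\tilde M,\tilde X^n,\bar Y^n,\bar Z^n)$ is
$\bar Q=Q_{M,X^n}P_{Y,Z|X}^n$, and the chain rule gives
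\[
D(Q\|\bar Q)=D(Q\|P)-D(Q_{M,X^n}\|P_{M,X^n})\le nd .
\]
This bound persists when either output is dropped. So
Lemma~\ref{lem:swap} applies to $(\tilde Y^n,\bar Y^n)$ and to
$(\tilde Z^n,\bar Z^n)$, and turns \eqref{eq:bob} and~\eqref{eq:eve}
into
\begin{align*}
\tfrac1nI(\tilde M;\bar Y^n)&\ge R-d-4\sqrt{|\mc Y|\,d},\\
\tfrac1nI(\tilde M;\bar Z^n)&\le r+d+4\sqrt{|\mc Z|\,d}.
\end{align*}
Apply Lemma~\ref{lem:weak} to $\bar Q$. Both entries of its minimum
are at least $n(R-2d-\kappa\sqrt d)$, and so
$R-2d-\kappa\sqrt d\le C(r)$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:mix}}
With probability $\gamma$, let the sender encode an independent
uniform message instead of $M$, and leave the decoder alone. This adds
at most $\gamma$ to the error probability. The law of $(M,Z^n)$
becomes $(1-\gamma)P_{M,Z^n}+\gamma P_MP_{Z^n}$, with unchanged
marginals. The variation distance and the divergence from
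$P_MP_{Z^n}$ are convex and vanish at $P_MP_{Z^n}$, which gives the
factor $1-\gamma$. \hfill$\blacksquare$

\end{document}
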